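\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\ul}{\underline\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Lattices, long exact sequences and Horn type inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chindris's saturation theorem and Horn type
inequalities for long exact sequences of finite abelian $p$-groups. The
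exact sequence is built directly, by iterating a monotone operation on
$p$-adic lattices. Neither quiver invariant theory nor the solution of
Horn's problem is used. The case of three groups is a theorem of Fulton.
\end{abstract}

\maketitle

\section{Introduction}

Answering a question of Friedland, Fulton \cite{F2} determined the
eigenvalues of Hermitian matrices with $B\le A+C$. He also showed that the
same inequalities decide whether three finite abelian $p$-groups fit into
a sequence that is exact in the middle. Chindris extended the second
result to sequences of any length, first with zeros at the ends \cite{C1}
and then without them \cite{C2}. Our purpose is to give a simpler proof of
the two main theorems of \cite{C2}.

Fix a prime $p$ and an integer $n\ge1$. Let $\mathcal P_n\subset\ZZ^n$ be
the set of partitions with at most $n$ non-zero parts. For
$\mu\in\mathcal P_n$, put $M_\mu=\bigoplus_j\ZZ/p^{\mu_j}$. We write
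$\Sigma(n,m)$ for the set of
$\lambda=(\lambda(1),\dots,\lambda(m))\in\mathcal P_n^m$ admitting a
sequence
\[
M_{\lambda(1)}\to M_{\lambda(2)}\to\dots\to M_{\lambda(m)}
\]
that is exact at every interior term. We write
$\mathcal C(n,m)\subset\RR^{nm}$ for the convex cone it generates.

\begin{theorem}[Chindris]\label{sat}
Let $m\ge3$.
\begin{enumerate}
\item $\Sigma(n,m)$ is a finitely generated semigroup. For
$\lambda\in\ZZ^{nm}$ and any integer $r\ge1$, we have
$\lambda\in\Sigma(n,m)$ if and only if $r\lambda\in\Sigma(n,m)$.
\item $\mathcal C(n,m)$ is a rational polyhedral cone of dimension $nm$.
\end{enumerate}
\end{theorem}

The inequalities are indexed by means of the generalized
Littlewood--Richardson coefficients of \cite{C1}. For partitions
$\kappa(1),\dots,\kappa(m)$, these are
\begin{equation}\label{f}
f(\kappa(1),\dots,\kappa(m))=\sum_{\nu(1),\dots,\nu(m-1)}\
\prod_{i=1}^m c^{\kappa(i)}_{\nu(i-1),\nu(i)},
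\qquad \nu(0)=\nu(m)=\emptyset .
\end{equation}
The outer factors force $\nu(1)=\kappa(1)$ and $\nu(m-1)=\kappa(m)$, so
this agrees with the definition in \cite{C2}.

Let $m$ be odd, let $I=(I_1,\dots,I_m)$ be a tuple of subsets of
$\{1,\dots,n\}$, and put $r_i=|I_i|$. Define
\[
\ul(I_i)=
\begin{cases}
\lambda'(I_i)&\text{if $i$ is even or $i\in\{1,m\}$,}\\
\lambda'(I_i)+\big((r_{i-1}+r_{i+1}-r_i)^{n-r_i}\big)&\text{otherwise.}
\end{cases}
\]
(See the end of this section for the notation.) The set $\mathcal S(n,m)$
consists of the tuples $I$ such that some $r_i$ is less than $n$,
$r_1=r_2$, $r_{m-1}=r_m$, every $\ul(I_i)$ is a partition, and
$f(\ul(I_1),\dots,\ul(I_m))=1$.

\begin{theorem}[Chindris]\label{main}
Let $m\ge3$ be odd, and let $\lambda(1),\dots,\lambda(m)$ be weakly
decreasing sequences of $n$ non-negative reals. Then
$\lambda\in\mathcal C(n,m)$ if and only if the following hold:
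\begin{enumerate}
\item[(a)] $\sum_{i\ \mathrm{even}}|\lambda(i)|\le
\sum_{i\ \mathrm{odd}}|\lambda(i)|$;
\item[(b)] $\sum_{i\ \mathrm{even}}\sum_{j\in I_i}\lambda(i)_j\le
\sum_{i\ \mathrm{odd}}\sum_{j\in I_i}\lambda(i)_j$ for all
$I\in\mathcal S(n,m)$;
\item[(c)] if $m>3$, then
$(\lambda(2),\dots,\lambda(m-1))\in\mathcal C(n,m-2)$.
\end{enumerate}
\end{theorem}

The proof in \cite{C2} passes from groups to semi-invariants of a quiver
by Klein's theorem. It then relies on the saturation theorem of Derksen
and Weyman and their description of the facets of the cone of effective
weights \cite{DW1,DW2}, on results of Kac and Schofield about Schur roots,
and on a computation from \cite{C1}. Later work approaches the quiver
results through Schubert positions \cite{BVW1,BVW2} and hives \cite{CCK}.

We use none of these results, and we do not use the theorems of Klyachko,
Knutson--Tao or Fulton. We define a monotone map $\Phi$ on $m$-tuples of
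lattices in $\QQ_p^n$, and read an exact sequence off any tuple whose
interior components are fixed by $\Phi$. Condition (c) supplies a starting
point for an iteration of $\Phi$. Conditions (a) and (b) make the
iteration stop, by a short count of lengths (Proposition \ref{fixed}).
Since everything takes place over $\ZZ_p$, saturation requires no separate
argument. The outside results we need are elementary divisors, Gordan's
lemma, and the textbook intersection theory recalled in \S\ref{schubert}.

Several of the ideas have earlier sources. The operator $\varphi$ of
\S\ref{filt} is the one that defines strongly divisible lattices in
$p$-adic Hodge theory. Proposition \ref{fixed} is an analogue of
Laffaille's theorem on the existence of such lattices \cite{L}; see also
\cite{Fa,Co}. The closest precedent for our approach is the work of
Kapovich, Leeb and Millson \cite{KLM1,KLM2}. They obtain closed polygons
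in a Euclidean building as fixed points of a map attached to a semistable
configuration, and deduce saturation for $\GL_n$. Lemma \ref{necessary}
corresponds to their semistability of Gauss maps. The Chern class
computation in Lemma \ref{count} follows Crawley-Boevey \cite{CB} and
Derksen, Schofield and Weyman \cite{DSW}. The uniqueness argument in Lemma
\ref{unique} is Belkale's \cite{B}. What we add is the map $\Phi$, which
uses sums and intersections of lattices to produce long exact sequences,
the length count that takes the place of the geometry of buildings, and
the use of (c) as an initial condition.

Section \ref{prelim} collects the background. Section \ref{lattices}
passes between exact sequences and lattices, and Section \ref{horn}
interprets $\mathcal S(n,m)$. Both theorems are proved in Section
\ref{recursive}.

\medskip
\noindent\textbf{Notations.} The conjugate of a partition $\mu$ is $\mu'$,
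and $|\mu|=\sum_j\mu_j$. The symbol $(a^q)$ stands for $(a,\dots,a)$ with
$q$ entries, and sequences are added entrywise after padding with zeros.
For $I=\{z_1<\dots<z_r\}$ we set $\lambda(I)=(z_r-r,\dots,z_1-1)$, with
conjugate $\lambda'(I)$. The Littlewood--Richardson coefficient
$c^\kappa_{\mu,\nu}$ is the coefficient of the Schur function $s_\kappa$
in $s_\mu s_\nu$. It is zero if $\kappa$ is not a partition. Finally, $K$
is an algebraic closure of $\QQ_p$.

\section{Preliminaries}\label{prelim}

\subsection{Generalities}
Let $V$ be a finite dimensional $\QQ_p$-vector space. \emph{Submodule}
means $\ZZ_p$-submodule, and a \emph{lattice} is a finitely generated
submodule spanning $V$. We write $\vol L$ for the base $p$ logarithm of
the Haar measure of a lattice $L$. Thus $\vol L-\vol L'=\len(L/L')$ when
$L'\subset L$, and only such differences will matter.

Suppose that $L'\subset L$ are lattices in $\QQ_p^n$ and
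$L/L'\cong M_\mu$. By the theorem on elementary divisors, $L$ has a basis
$x_1,\dots,x_n$ such that the $p^{\mu_j}x_j$ form a basis of $L'$. In
particular, two nested pairs of lattices with isomorphic quotients are
conjugate under $\GL_n(\QQ_p)$. We also recall that the subgroups and the
quotients of a finite abelian group have the same isomorphism types.

\begin{lemma}\label{open}
Let $U\subset V$ be a submodule containing a lattice, and let $W$ be the
largest vector subspace contained in $U$. Then $U/W$ is a lattice in $V/W$.
\end{lemma}

\begin{proof}
We may assume $W=0$. The subgroup $U$ is open, hence closed, and it is
enough to show that it is bounded. If not, compactness of the unit sphere
gives $u_k\in U$ and $c_k\to\infty$ with $p^{c_k}u_k\to v\ne0$. Then
$p^{-c}v=\lim p^{c_k-c}u_k\in U$ for every $c$. So $U$ contains the line
$\QQ_pv$, a contradiction.
\end{proof}

\subsection{Filtrations}\label{filt}
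Let $(V^a)_{a\in\ZZ}$ be a decreasing filtration by subspaces, with
$V^a=V$ for $a\ll0$ and $V^a=0$ for $a\gg0$. For a submodule $A\subset V$,
set
\[
\varphi A=\sum_a p^{-a}(A\cap V^a),\qquad\text{and put}\quad
\deg V=\sum_a a\dim(V^a/V^{a+1}).
\]
A subspace $W$ and the quotient $V/W$ carry the induced filtrations, and
$\deg V=\deg W+\deg V/W$. For $a_0\ll0$ we have
$\deg W=a_0\dim W+\sum_{a>a_0}\dim(W\cap V^a)$. It follows that
\begin{equation}\label{super}
\deg(W+W')+\deg(W\cap W')\ge\deg W+\deg W'.
\end{equation}
A basis $(x_j)$ of $V$ is \emph{adapted, with weights} $(a_j)$, if each
$V^a$ is spanned by the $x_j$ with $a_j\ge a$.

\begin{lemma}\label{phi}
\begin{enumerate}
\item Every lattice $L$ has an adapted basis $(x_j)$. For any such basis,
$(p^{-a_j}x_j)$ is a basis of $\varphi L$. Hence
$\vol\varphi L=\vol L+\deg V$.
\item If a submodule $A$ contains a subspace $W$, then so does
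$\varphi A$, and $(\varphi A)/W=\varphi(A/W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The modules $L\cap V^a$ form a chain of direct summands of $L$, so an
adapted basis exists. The rest is immediate from the definition.

(2) For $a\ll0$ we have $W=p^{-a}(W\cap V^a)\subset\varphi A$. The
equality follows from the modular law $A\cap(V^a+W)=(A\cap V^a)+W$.
\end{proof}

\subsection{Schubert calculus}\label{schubert}
Here we work over $K$. Let $\mathcal R$ and $\mathcal Q$ be the
tautological sub- and quotient bundles on the Grassmannian $\Gr(r,n)$. Fix
an ordered basis of $K^n$. The Schubert cell $\Omega_I^\circ$ consists of
the subspaces $W$ for which $I$ is the set of indices of the last non-zero
coordinates of the non-zero vectors of $W$. Its closure $\Omega_I$ is
obtained by adding cells of smaller dimension.

We write $s_\kappa(\mathcal E)$ for the Schur polynomial in the Chern
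roots of a bundle $\mathcal E$. Integrals of classes of the wrong degree
are zero. We use four standard facts; see \cite[Chapter 14]{F1} for the
first three.

\begin{enumerate}
\item[(S1)] $s_\kappa(\mathcal R^*)=s_{\kappa'}(\mathcal Q)$, and
$\int_{\Omega_I}s_\kappa(\mathcal R^*)=\delta_{\kappa,\lambda(I)}$.
\item[(S2)] For bundles $\mathcal E,\mathcal F$ of ranks $r,q$, the dual
Cauchy identity gives
\[
c_{\rm top}(\mathcal E\otimes\mathcal F)=
\sum_{\nu\subset(r^q)}s_{\nu'}(\mathcal E)\,s_{\bar\nu}(\mathcal F),
\qquad\bar\nu=(r-\nu_q,\dots,r-\nu_1).
\]
Here $s_{\bar\nu}(y)=(y_1\cdots y_q)^r\,s_\nu(y_1^{-1},\dots,y_q^{-1})$.
\item[(S3)] On a smooth variety, if the zero scheme of a section of
$\mathcal E$ is empty or has codimension $\operatorname{rank}\mathcal E$,
then its class is $c_{\rm top}(\mathcal E)$.
\item[(S4)] (Kleiman \cite{Kl}.) Let a connected algebraic group act
transitively on a variety, in characteristic zero, and let $X,Y$ be smooth
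locally closed subvarieties. For all $g$ in a dense Zariski open set,
$X\cap gY$ is empty or is smooth of pure dimension
$\dim Y-\operatorname{codim}X$.
\end{enumerate}

\section{Long exact sequences from lattices}\label{lattices}

In this section and the next, $m\ge3$ is odd, $V=\QQ_p^n$ and
$\lambda\in\mathcal P_n^m$. A \emph{frame} is an $m$-tuple of ordered
bases $e(i)_1,\dots,e(i)_n$ of $V$, where $1\le i\le m$. A frame defines
$m$ filtrations of $V$: the $i$-th is the one for which $e(i)$ is adapted,
with weights $(-1)^i\lambda(i)_j$. Let $\varphi_i$ and $\deg_i$ be the
associated operator and degree. By Lemma \ref{phi}(1), every lattice $L$
satisfies
\begin{equation}\label{type}
\varphi_iL/L\cong M_{\lambda(i)}\quad(i\text{ even}),\qquad
L/\varphi_iL\cong M_{\lambda(i)}\quad(i\text{ odd}).
\end{equation}

A \emph{subrepresentation} is a tuple $W=(W_1,\dots,W_m)$ of subspaces of
$V$ such that $W_i\subset W_{i-1}\cap W_{i+1}$ for all even $i$. (The
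underlying quiver is $1\leftarrow2\to3\leftarrow\dots\to m$, with identity
maps.) We put $\deg W=\sum_i\deg_iW_i$ and $d=\sum_i\deg_iV$. The frame is
\emph{admissible} if $\deg W\le0$ for every subrepresentation $W$.

We first show that an exact sequence gives admissible frames.

\begin{lemma}\label{chain}
Let $1\le a\le b\le m$, and suppose that there is an exact sequence
$M_{\lambda(a)}\to\dots\to M_{\lambda(b)}$ (no condition if $a=b$). Then
there are lattices $\Lambda_{a-1}\subset\dots\subset\Lambda_{b+1}$ and a
non-empty $p$-adically open set of frames such that, for $a\le i\le b$,
\begin{equation}\label{steps}
\varphi_i\Lambda_{i-1}=\Lambda_{i+1}\quad(i\text{ even}),\qquad
\varphi_i\Lambda_{i+1}=\Lambda_{i-1}\quad(i\text{ odd}).
\end{equation}
\end{lemma}

\begin{proof}
Split the sequence into short exact sequences
$0\to T_{i-1}\to M_{\lambda(i)}\to T_i\to0$. Pull back
$0\subset T_{i-1}\subset M_{\lambda(i)}$ along a surjection
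$\ZZ_p^n\to M_{\lambda(i)}$. This gives three nested lattices with
successive quotients $T_{i-1}$ and $T_i$. Move these triples one after
another by $\GL(V)$, so that the lower pair of each triple is the upper
pair of the previous one. We obtain a chain with
$\Lambda_{i+1}/\Lambda_{i-1}\cong M_{\lambda(i)}$.

Choose a basis $(x_j)$ of $\Lambda_{i+1}$ such that
$(p^{\lambda(i)_j}x_j)$ is a basis of $\Lambda_{i-1}$. Take $e(i)$ to be
the first of these bases if $i$ is odd, and the second if $i$ is even.
Then \eqref{steps} holds by Lemma \ref{phi}(1). It still holds if $e(i)$
is moved by the stabilizer of the pair $(\Lambda_{i-1},\Lambda_{i+1})$,
which is open in $\GL(V)$. The remaining bases are arbitrary.
\end{proof}

\begin{lemma}\label{necessary}
If lattices $\Lambda_0\subset\dots\subset\Lambda_{m+1}$ satisfy
\eqref{steps} for $1\le i\le m$, then the frame is admissible.
\end{lemma}

\begin{proof}
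For a subspace $E\subset V$, let $\ell_j(E)$ be the length of the image of
$\Lambda_{j+1}\cap E$ in $\Lambda_{j+1}/\Lambda_j$. It is non-negative and
weakly increasing in $E$. For every lattice $\Lambda$ we have
$\varphi_i(\Lambda\cap E)\subset\varphi_i\Lambda\cap E$. So \eqref{steps}
and Lemma \ref{phi}(1), applied in $E$, give
\[
\deg_iE\le(-1)^i\big(\ell_{i-1}(E)+\ell_i(E)\big).
\]
Take $E=W_i$ for a subrepresentation $W$, and sum over $i$. We get
\[
\deg W\le-\ell_0(W_1)-\ell_m(W_m)
+\sum_{j=1}^{m-1}(-1)^j\big(\ell_j(W_j)-\ell_j(W_{j+1})\big),
\]
and every term on the right is at most $0$.
\end{proof}

For the converse, we define a map $\Phi$ on $m$-tuples
$L=(L_1,\dots,L_m)$ of submodules of $V$. Put $A_i=\varphi_iL_i$ for all
$i$. Then, with $i$ running over the even indices, put
\begin{equation}\label{Phi}
\begin{aligned}
B_i&=A_i\cap A_{i+1},&\quad B_{i+1}&=A_i+A_{i+1},&\quad B_1&=A_1,\\
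C_i&=B_i\cap B_{i-1},&\quad C_{i-1}&=B_i+B_{i-1},&\quad C_m&=B_m.
\end{aligned}
\end{equation}
We set $\Phi L=C$. Inclusions, sums and intersections of tuples are taken
componentwise, and lengths and volumes are summed over the components. The
map $\Phi$ preserves inclusions. It commutes with unions of increasing
sequences, because sums and finite intersections do.

\begin{lemma}\label{exact}
Let $L$ be a tuple of lattices with $\Phi L\subset L$ and
$(\Phi L)_i=L_i$ for $1<i<m$. Then $\lambda\in\Sigma(n,m)$.
\end{lemma}

\begin{proof}
Let $T_0=T_m=0$. For even $i$, define
\[
T_i=A_i/B_i\cong B_{i+1}/A_{i+1},\qquad
T_{i-1}=B_i/C_i\cong C_{i-1}/B_{i-1}.
\]
Put $H_i=A_i/C_i$ for even $i$ and $H_i=C_i/A_i$ for odd $i$. In both
cases the intermediate module $B_i$ gives a short exact sequence
$0\to T_{i-1}\to H_i\to T_i\to0$. These splice into an exact sequence
$H_1\to\dots\to H_m$.

By \eqref{type}, $H_i\cong M_{\lambda(i)}$ for $1<i<m$, while $H_1$ and
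$H_m$ embed in $M_{\lambda(1)}$ and $M_{\lambda(m)}$. Then $H_1$ is also a
quotient of $M_{\lambda(1)}$. Compose the first map with
$M_{\lambda(1)}\twoheadrightarrow H_1$ and the last map with
$H_m\hookrightarrow M_{\lambda(m)}$.
\end{proof}

Let $W$ be a subrepresentation. We call $L$ a \emph{$W$-lattice} if, for
each $i$, $L_i$ contains $W_i$ and $L_i/W_i$ is a lattice in $V/W_i$. In
that case we put $\vol_WL=\sum_i\vol(L_i/W_i)$.

\begin{lemma}\label{volume}
If $L$ is a $W$-lattice, then so is $\Phi L$, and
\[
\vol_W\Phi L=\vol_WL+d-\deg W.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{phi}, $A$ is a $W$-lattice of the stated volume. Each step
in \eqref{Phi} replaces a module $X$ at an even index $i$ and a module $Y$
at a neighbouring index $j$ by $X\cap Y$ and $X+Y$. Since
$W_i\subset W_j\subset Y$, we still have $W_i\subset X\cap Y$. The module
$X/(X\cap Y)\cong(X+Y)/Y$ is a quotient of the finitely generated module
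$X/W_i$, and it is torsion because $V/Y$ is. So it is finite. The new
tuple is therefore a $W$-lattice, and the volume lost at $i$ equals the
volume gained at $j$.
\end{proof}

The next proposition is the main step of the proof.

\begin{proposition}\label{fixed}
Suppose that the frame is admissible. For every tuple of lattices $N$
there is a tuple of lattices $L$ with $L=N+\Phi L$.
\end{proposition}

\begin{proof}
Put $L^0=N$ and $L^{k+1}=N+\Phi L^k$. This is an increasing sequence of
tuples of lattices, and its union $U$ satisfies $U=N+\Phi U$. Let $W_i$ be
the largest vector subspace contained in $U_i$.

We check that $W$ is a subrepresentation. Form $A,B,C$ from $U$ as in
\eqref{Phi}, so that $W_j\subset A_j$ for all $j$ and $C\subset U$. Let
$i$ be even. Then $W_i\subset B_{i+1}\subset C_{i+1}\subset U_{i+1}$, so
$W_i\subset W_{i+1}$. Consequently
$W_i\subset A_i\cap A_{i+1}=B_i\subset C_{i-1}\subset U_{i-1}$, so
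$W_i\subset W_{i-1}$.

By Lemma \ref{open}, $U$ is a $W$-lattice. By Lemma \ref{volume},
$U/\Phi U$ has length $\deg W-d$. Since $N$ is Noetherian, we have
$N\cap\Phi L^k=N\cap\Phi U$ for large $k$, and then
\[
L^{k+1}/\Phi L^k\cong N/(N\cap\Phi L^k)=N/(N\cap\Phi U)\cong U/\Phi U.
\]
On the other hand, $\vol\Phi L^k-\vol L^k=d$ by Lemma \ref{volume} for the
zero subrepresentation. Adding, we find that for large $k$
\[
\len(L^{k+1}/L^k)=(\deg W-d)+d=\deg W\le0.
\]
Hence $L^{k+1}=L^k$, and we take $L=L^k$.
\end{proof}

\begin{corollary}\label{sufficient}
Suppose that the frame is admissible, and that there are lattices
$\Lambda_1\subset\dots\subset\Lambda_m$ satisfying \eqref{steps} for
$1<i<m$. Then $\lambda\in\Sigma(n,m)$.
\end{corollary}

\begin{proof}
For $1<i<m$, put $N_i=\Lambda_{i-1}$ if $i$ is even and
$N_i=\Lambda_{i+1}$ if $i$ is odd. Choose lattices $N_1,N_m$ so large that
$\varphi_1N_1$ and $\varphi_mN_m$ contain $\Lambda_m$. Form $A,B,C$ from
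$N$. For even $i$ we have $A_i=\Lambda_{i+1}$ and
$A_{i+1}\supset\Lambda_i$. Thus $B_j\supset\Lambda_j$ for all $j$. It
follows that $C_i\supset\Lambda_{i-1}$ and $C_{i-1}\supset\Lambda_i$ for
even $i$. In particular, $N_j\subset(\Phi N)_j$ for $1<j<m$.

Take $L=N+\Phi L$ as in Proposition \ref{fixed}. Then $\Phi L\subset L$.
For $1<j<m$ we have $N_j\subset(\Phi N)_j\subset(\Phi L)_j$, and so
$L_j=(\Phi L)_j$. Now apply Lemma \ref{exact}.
\end{proof}

\begin{example}
Let $n=1$, $m=3$ and $\lambda=(1,2,1)$. Write $x$ for the lattice
$p^{-x}\ZZ_p$, so that intersection and sum become minimum and maximum.
From $N=(3,0,3)$ the iteration gives $(3,2,3)$ and then $(3,2,4)$, which
is fixed by $\Phi$. At this point $A=(2,4,3)$ and $B=(2,3,4)$, and Lemma
\ref{exact} produces $\ZZ/p\to\ZZ/p^2\to\ZZ/p$.
\end{example}

\section{Horn type inequalities}\label{horn}

We now show that, for a general frame, admissibility is expressed by
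conditions (a) and (b). Subrepresentations and their degrees make sense
over $K$ as well.

The \emph{position} of a subrepresentation $W$ is the following tuple $I$.
Write the non-zero vectors of $W_i$ in the basis $e(i)$. Then $I_i$ is the
set of indices of their last non-zero coordinates if $i$ is even, and of
their first non-zero coordinates if $i$ is odd. We have $|I_i|=\dim W_i$.
An echelon basis of $W_i$ is adapted to the $i$-th filtration, so
\begin{equation}\label{degree}
\deg W=\sum_{i=1}^m(-1)^i\sum_{j\in I_i}\lambda(i)_j .
\end{equation}

\begin{lemma}\label{count}
There is a dense Zariski open subset of $\GL_n(K)^m$ whose frames have the
following property. Let $I$ satisfy $r_1=r_2$, $r_{m-1}=r_m$, and $r_i<n$
for some $i$. Then $I\in\mathcal S(n,m)$ if and only if there is exactly
one subrepresentation over $K$ in position $I$.
\end{lemma}

\begin{proof}
Put $q_i=n-r_i$. On $G=\prod_i\Gr(r_i,n)$, consider the bundle
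\[
\mathcal E=\bigoplus_{i\ \mathrm{even}}\ \bigoplus_{j=i\pm1}
\mathcal R_i^*\otimes\mathcal Q_j.
\]
The natural maps $\mathcal R_i\to\mathcal Q_j$ form a section of
$\mathcal E$. Its zero scheme $X$ parametrizes the subrepresentations with
dimensions $(r_i)$. Choosing $W_1,W_2,\dots$ in turn shows that $X$ is
empty or a tower of Grassmann bundles, and that each inclusion
$W_i\subset W_j$ has codimension $r_iq_j$. So $X$ is smooth, and
$[X]=c_{\rm top}(\mathcal E)$ by (S3).

The points of $G$ in position $I$ form a product $Y^\circ$ of Schubert
cells, with closure $Y=\prod_iY_i$. Apply (S4) to $X$ and to all products
of cells, for the action of $\GL_n(K)^m$. There are finitely many cases,
so one open set of frames serves for all of them. If
$\dim Y\ne\operatorname{rank}\mathcal E$, then $X\cap Y^\circ$ is empty or
infinite, and $\int_Yc_{\rm top}(\mathcal E)=0$. If
$\dim Y=\operatorname{rank}\mathcal E$, then $X$ misses the boundary of
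$Y^\circ$ and meets $Y^\circ$ transversally, so the integral counts
$X\cap Y^\circ$. It therefore suffices to prove that
\begin{equation}\label{integral}
\int_Yc_{\rm top}(\mathcal E)=\sum_{\nu(1),\dots,\nu(m-1)}\
\prod_{i=1}^mc^{\ul(I_i)}_{\nu(i-1),\nu(i)},
\end{equation}
where $\nu(0)=\nu(m)=\emptyset$. Indeed, the right side is
$f(\ul(I_1),\dots,\ul(I_m))$ if all the $\ul(I_i)$ are partitions, and is
zero otherwise.

Expand $c_{\rm top}(\mathcal E)$ by (S2). Each pair $\{k,k+1\}$, with even
member $i$ and odd member $j$, contributes a partition
$\nu(k)\subset(r_i^{q_j})$. Each term of the expansion is a product of $m$
integrals, one over each $Y_i$. For even $i$, (S1) gives the factor
\[
\int_{Y_i}s_{\nu(i-1)'}(\mathcal R_i^*)\,s_{\nu(i)'}(\mathcal R_i^*)
=c^{\lambda(I_i)}_{\nu(i-1)',\nu(i)'}=c^{\lambda'(I_i)}_{\nu(i-1),\nu(i)}.
\]

For odd $i$ the order of the basis is reversed, which replaces
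$\lambda(I_i)$ by its complement in the rectangle $(q_i^{r_i})$. So, by
(S1), integrating a symmetric polynomial in the Chern roots
$y_1,\dots,y_{q_i}$ of $\mathcal Q_i$ over $Y_i$ extracts the coefficient
of the Schur polynomial $D^{r_i}s_{\lambda'(I_i)}(y^{-1})$, where
$D=y_1\cdots y_{q_i}$. With $r_0=r_{m+1}=0$, the polynomial to be
integrated is
\[
D^{r_{i-1}+r_{i+1}}\,s_{\nu(i-1)}(y^{-1})\,s_{\nu(i)}(y^{-1}).
\]
Inverting the variables, we see that the factor is the coefficient of
$D^{r_{i-1}+r_{i+1}-r_i}s_{\lambda'(I_i)}(y)$ in
$s_{\nu(i-1)}(y)\,s_{\nu(i)}(y)$. This is
$c^{\ul(I_i)}_{\nu(i-1),\nu(i)}$. For $i\in\{1,m\}$ we use here that
$r_1=r_2$ and $r_{m-1}=r_m$.

Finally, the restrictions $\nu(k)\subset(r_i^{q_j})$ may be dropped. In a
non-zero term of \eqref{integral}, $\nu(k)$ is contained in $\ul(I_i)$,
whose parts are at most $r_i$, and in $\ul(I_j)$, which has at most $q_j$
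parts.
\end{proof}

We call a frame of $V$ \emph{general} if it lies in the open set of Lemma
\ref{count}. A non-zero polynomial cannot vanish on a product of infinite
sets. Hence \emph{every non-empty $p$-adically open set of frames contains
a general frame.}

\begin{lemma}\label{unique}
A general frame is admissible if and only if $\lambda$ satisfies
conditions {\rm(a)} and {\rm(b)} of Theorem \ref{main}.
\end{lemma}

\begin{proof}
Suppose that the frame is admissible. Taking $W=(V,\dots,V)$ gives (a).
For $I\in\mathcal S(n,m)$, the unique subrepresentation over $K$ in
position $I$ is Galois invariant, so it is defined over $\QQ_p$. Now
\eqref{degree} gives (b).

Conversely, assume (a) and (b), and work over $K$. Call a
subrepresentation \emph{reduced} if $W_1=W_2$ and $W_m=W_{m-1}$. Shrinking
$W_1$ to $W_2$ and $W_m$ to $W_{m-1}$ shrinks the sets $I_1$ and $I_m$. By
\eqref{degree} this does not lower the degree, because $\lambda(1)$ and
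$\lambda(m)$ are non-negative. So it is enough to bound the degrees of
reduced subrepresentations.

Among the reduced subrepresentations of maximal degree, choose $W$ of
maximal total dimension, and let $I$ be its position. Any
subrepresentation $W'$ in position $I$ is reduced and has the same degree
and dimensions as $W$. Both $W+W'$ and $W\cap W'$ are reduced, so
\eqref{super} shows that $W+W'$ has maximal degree. This forces $W+W'=W$,
and hence $W'=W$. By Lemma \ref{count}, either every $I_i$ has $n$
elements or $I\in\mathcal S(n,m)$. In the first case $\deg W\le0$ by (a),
and in the second by (b).
\end{proof}

\section{A recursive description}\label{recursive}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal D(n,m)$ be the set of $m$-tuples of weakly decreasing
sequences of $n$ non-negative reals satisfying (a), (b) and (c). We prove
by induction on the odd integer $m\ge3$ that $\mathcal D(n,m)$ is a
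rational polyhedral cone and that
\begin{equation}\label{points}
\Sigma(n,m)=\mathcal D(n,m)\cap\ZZ^{nm}.
\end{equation}
A rational polyhedral cone is generated by its integral points, so this
gives $\mathcal C(n,m)=\mathcal D(n,m)$. That $\mathcal D(n,m)$ is
rational polyhedral is clear from its definition and the induction
hypothesis.

Let $\lambda\in\Sigma(n,m)$. Deleting the two end terms of the sequence
gives (c). By Lemma \ref{chain} with $(a,b)=(1,m)$ and Lemma
\ref{necessary}, some general frame is admissible. Lemma \ref{unique} then
gives (a) and (b).

Conversely, let $\lambda\in\mathcal D(n,m)$ be integral. If $m>3$, then
(c) and the induction hypothesis give an exact sequence
$M_{\lambda(2)}\to\dots\to M_{\lambda(m-1)}$. So, for every $m\ge3$, Lemma
\ref{chain} applies with $(a,b)=(2,m-1)$. It provides a general frame and
lattices $\Lambda_1\subset\dots\subset\Lambda_m$ satisfying \eqref{steps}
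for $1<i<m$. The frame is admissible by Lemma \ref{unique}. Hence
$\lambda\in\Sigma(n,m)$ by Corollary \ref{sufficient}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sat}]
For even $m$ we have
\begin{equation}\label{even}
\lambda\in\Sigma(n,m)\iff
(\lambda(1),\dots,\lambda(m),\lambda(m))\in\Sigma(n,m+1).
\end{equation}
Indeed, the cokernel of $M_{\lambda(m-1)}\to M_{\lambda(m)}$ embeds in
$M_{\lambda(m)}$, which allows us to prolong the sequence. The converse
follows by deleting the last term.

By \eqref{points} and \eqref{even}, for every $m\ge3$ the set
$\Sigma(n,m)$ consists of the integral points of a rational polyhedral
cone. This cone must be $\mathcal C(n,m)$. So $\Sigma(n,m)$ is a saturated
semigroup, and it is finitely generated by Gordan's lemma. For each
$\mu\in\mathcal P_n$ it contains $(\mu,0,\dots,0)$ and all the tuples
$(0,\dots,0,\mu,\mu,0,\dots,0)$. These span $\RR^{nm}$, so
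$\dim\mathcal C(n,m)=nm$.
\end{proof}

\begin{remark}
As noted in \cite{C2}, the statement of Theorem \ref{main} does not extend
to even $m$. In that case, \eqref{even} and Theorem \ref{main} for $m+1$
together give defining inequalities for $\mathcal C(n,m)$.
\end{remark}

For $m=3$ we have
$f(\ul(I_1),\ul(I_2),\ul(I_3))=c^{\lambda(I_2)}_{\lambda(I_1),\lambda(I_3)}$,
and \eqref{points} becomes the following result of \cite{F2}.

\begin{corollary}[Fulton]
For $\alpha,\beta,\gamma\in\mathcal P_n$, an exact sequence
$M_\alpha\to M_\beta\to M_\gamma$ exists if and only if
$|\beta|\le|\alpha|+|\gamma|$ and
\[
\sum_{j\in I_2}\beta_j\le\sum_{j\in I_1}\alpha_j+\sum_{j\in I_3}\gamma_j
\]
whenever $I_1,I_2,I_3\subset\{1,\dots,n\}$ have a common cardinality less
than $n$ and $c^{\lambda(I_2)}_{\lambda(I_1),\lambda(I_3)}=1$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BVW1} V. Baldoni, M. Vergne and M. Walter, \emph{Horn conditions
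for quiver subrepresentations and the moment map}, Pure Appl. Math. Q.
\textbf{19} (2023), 1687--1731.

\bibitem{BVW2} V. Baldoni, M. Vergne and M. Walter, \emph{Quiver
subrepresentations and the Derksen--Weyman saturation property},
arXiv:2506.23633.

\bibitem{B} P. Belkale, \emph{Local systems on $\mathbb P^1-S$ for $S$ a
finite set}, Compositio Math. \textbf{129} (2001), 67--86.

\bibitem{C1} C. Chindris, \emph{Quivers, long exact sequences and Horn
type inequalities}, J. Algebra \textbf{320} (2008); arXiv:math/0410423.

\bibitem{C2} C. Chindris, \emph{Quivers, long exact sequences and Horn
type inequalities II}, Glasgow Math. J. \textbf{51} (2009);
arXiv:0805.1439.

\bibitem{CCK} C. Chindris, B. Collins and D. Kline, \emph{Hive-type
polytopes for quiver multiplicities and the membership problem for quiver
moment cones}, arXiv:2211.01990.

\bibitem{Co} C. Cornut, \emph{Mazur's inequality and Laffaille's theorem},
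arXiv:1509.00574.

\bibitem{CB} W. Crawley-Boevey, \emph{On homomorphisms from a fixed
representation to a general representation of a quiver}, Trans. Amer.
Math. Soc. \textbf{348} (1996), 1909--1919.

\bibitem{DSW} H. Derksen, A. Schofield and J. Weyman, \emph{On the number
of subrepresentations of a general quiver representation},
arXiv:math/0507393.

\bibitem{DW1} H. Derksen and J. Weyman, \emph{Semi-invariants of quivers
and saturation for Littlewood--Richardson coefficients}, J. Amer. Math.
Soc. \textbf{13} (2000), 467--479.

\bibitem{DW2} H. Derksen and J. Weyman, \emph{The combinatorics of quiver
representations}, arXiv:math/0608288.

\bibitem{Fa} G. Faltings, \emph{Mumford-Stabilit\"at in der algebraischen
Geometrie}, Proceedings of the ICM (Z\"urich, 1994), Birkh\"auser, 1995.

\bibitem{F1} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer,
1998.

\bibitem{F2} W. Fulton, \emph{Eigenvalues of majorized Hermitian matrices
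and Littlewood--Richardson coefficients}, Linear Algebra Appl.
\textbf{319} (2000), 23--36.

\bibitem{KLM1} M. Kapovich, B. Leeb and J. Millson, \emph{Polygons in
buildings and their refined side lengths}, Geom. Funct. Anal. \textbf{19}
(2009); arXiv:math/0406305.

\bibitem{KLM2} M. Kapovich, B. Leeb and J. Millson, \emph{The generalized
triangle inequalities in symmetric spaces and buildings with applications
to algebra}, Mem. Amer. Math. Soc. \textbf{192} (2008).

\bibitem{Kl} S. Kleiman, \emph{The transversality of a general translate},
Compositio Math. \textbf{28} (1974), 287--297.

\bibitem{L} G. Laffaille, \emph{Groupes $p$-divisibles et modules
filtr\'es: le cas peu ramifi\'e}, Bull. Soc. Math. France \textbf{108}
(1980), 187--206.

\end{thebibliography}

\end{document}
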